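\documentclass[reqno,12pt]{amsart}
\usepackage{amsthm,amssymb,amsfonts}
\usepackage{fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\leg}[2]{\genfrac{(}{)}{}{}{#1}{#2}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{$\ell$-adic bounds for the partition and smallest parts functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the partition function and the smallest parts function cannot concentrate in any residue class to a large modulus. It follows that for almost all $n$ the $\ell$-adic valuations of $p(n)$ and $\spt(n)$ are $o(\sqrt n)$, so that a fixed set of primes accounts for only an $o(1)$-th power of either number. The proof combines an auxiliary integer-valued polynomial with the positivity of Toeplitz determinants attached to Bessel functions.
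\end{abstract}
\maketitle

\section{Introduction}

Write $p(n)$ for the partition function, and write $\spt(n)$ for Andrews' function, which counts each partition of $n$ as many times as its smallest part occurs. The partitions
\[
4,\quad 3+1,\quad 2+2,\quad 2+1+1,\quad 1+1+1+1
\]
show that $p(4)=5$ and $\spt(4)=1+1+2+2+4=10$. Both functions grow at the rate
\begin{equation}\label{growth}
\log p(n)\sim\log\spt(n)\sim C\sqrt n,\qquad C:=\pi\sqrt{2/3}.
\end{equation}

Much is known about when these numbers are divisible by powers of a prime $\ell$. Andrews \cite{An} found congruences for $\spt(n)$ modulo $5$, $7$ and $13$, and Garvan \cite{Ga} lifted them to all powers of these primes. Extending work of Ono \cite{On}, Ahlgren, Bringmann and Lovejoy \cite{ABL} proved for all primes $\ell\geq5$ and all $m\geq 1$ that
\begin{equation}\label{ABLcong}
\spt\left(\frac{\ell^{2m}n+1}{24}\right)\equiv0\pmod{\ell^m}\qquad\text{if }\leg{-n}{\ell}=1.
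\end{equation}
Thus the valuation $v_\ell(\spt(n))$ is at least a constant multiple of $\log n$ infinitely often.

Results in the opposite direction are scarcer. Choi \cite{Ch} recently proved Newman's conjecture for moduli $M$ prime to $6$, showing that every class modulo $M$ contains $p(n)$ for $\gg_M\sqrt X/\log X$ integers $n\leq X$. Wang \cite{Wa} showed that each parity of $p(n)$ occurs $\gg X^{4/5}/\log X$ times. These lower bounds are $o(X)$, so they say nothing about a typical $n$. On a set of density one we know of no earlier improvement, in order of magnitude, on the bound $v_\ell=O(\sqrt n)$ which comes from \eqref{growth}. We obtain one here.

Throughout, $f$ denotes either $p$ or $\spt$, and ``almost all'' refers to natural density.

\begin{theorem}\label{thmval}
The following are true.
\begin{itemize}
\item[$(i)$] For almost all $n$, every prime $\ell\leq\exp\big((\log n)^{1/4}\big)$ satisfies
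\[
v_\ell(f(n))\log\ell\leq\frac{\sqrt n}{(\log n)^{1/3}}.
\]
\item[$(ii)$] For each $\varepsilon>0$ there is a $\delta>0$ with the following property. For all but $O_\varepsilon(X^{1-\delta})$ integers $n\leq X$, every prime $\ell\leq n^\delta$ satisfies
\[
\ell^{v_\ell(f(n))}\leq f(n)^{\varepsilon}.
\]
\end{itemize}
\end{theorem}

\begin{remark}
In particular, if $S$ is a finite set of primes, then the largest divisor of $f(n)$ composed of primes in $S$ is $f(n)^{o(1)}$ on a set of density one. The analogue for linear recurrence sequences rests on the theorems of Ridout and Schmidt; see Bugeaud and Evertse \cite{BE}.

The closest work on $p(n)$ concerns the questions of Erd\H{o}s and Ivi\'c on its prime factors. Schinzel and Wirsing \cite{SW} bounded from below the number of multiplicatively independent values of $p(n)$. Cilleruelo and Luca \cite{CL} showed that $p(n)$ has a prime factor exceeding $\log\log n$ for almost all $n$. The latter result implies that $p(n)$ is rarely composed entirely of primes in $S$, but it does not say that those primes contribute little to its size.
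\end{remark}

Theorem \ref{thmval} is a consequence of the next result, in which the modulus and the residue are arbitrary.

\begin{theorem}\label{thmcong}
There is an absolute constant $X_0$ for which the following is true. Let $X\geq X_0$ be an integer and let $(\log X)^{-1/3}\leq\varepsilon\leq1$. Then for all integers $M\geq e^{\varepsilon\sqrt X}$ and $r$ we have
\[
\#\big\{X<n\leq2X:\ f(n)\equiv r\pmod M\big\}\leq X^{1-10^{-5}\varepsilon^2}+1 .
\]
\end{theorem}

\begin{remark}
The central problems in this subject concern fixed moduli. Examples are the Parkin--Shanks conjecture on the parity of $p(n)$, and Newman's conjecture modulo $3$. Our results fall well short of these, since the moduli in Theorem \ref{thmcong} are very large. We also expect the true valuations to be far smaller than the bound in Theorem \ref{thmval}.
\end{remark}

Theorem \ref{thmcong} is in turn a special case of a statement about fractional parts. Write $\|x\|$ for the distance from $x$ to the nearest integer.

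\begin{theorem}\label{thmfrac}
Let $X$ and $\varepsilon$ be as in Theorem \ref{thmcong}. Let $\alpha$ and $\beta$ be real numbers with $0<\alpha\leq e^{-\varepsilon\sqrt X}$. Then at most $X^{1-10^{-5}\varepsilon^2}$ integers $n\in(X,2X]$ satisfy
\begin{equation}\label{exceptional}
\alpha f(n)\geq1\qquad\text{and}\qquad\|\alpha f(n)-\beta\|\leq e^{-\varepsilon\sqrt X}.
\end{equation}
\end{theorem}

Here is the idea of the proof. On a short arithmetic progression, $\alpha f(n)-\beta$ is very close to an entire function $\Psi$. The box principle supplies integer-valued polynomials $A$ and $B$, with $B$ of small degree and height, such that $B\Psi-A$ is small. Wherever \eqref{exceptional} holds, integrality forces $B\Psi-A$ to be much smaller still. If this happens often, then $A/B$ is an unusually good Pad\'e approximant to $\Psi$. We rule this out using the fact that the main term of $\Psi$ has only real zeros.

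The auxiliary polynomial is in the tradition of Thue and Siegel, and of the work of Bombieri and Pila \cite{BP} on integer points on curves. Its shape also recalls the Berlekamp--Welch decoder. The principle that real negative zeros make a Pad\'e table nondegenerate appears in work of Arms and Edrei \cite{AE}, and Proposition \ref{toeplitz} is a quantitative version of it.

Finally, Theorem \ref{thmfrac} gives information about digits. For a lower bound on the number of nonzero digits of $p(n)$, see Luca \cite{Lu}.

\begin{theorem}\label{thmdigits}
Let $b\geq2$ be an integer and let $\varepsilon>0$. There is a $\delta>0$ such that, for all but $O_{b,\varepsilon}(X^{1-\delta})$ integers $n\leq X$, the base $b$ expansion of $f(n)$ has no run of $\varepsilon\sqrt n$ or more equal digits.
\end{theorem}

Section 2 contains the asymptotic formulas and the estimate for Toeplitz matrices which we need. Theorem \ref{thmfrac} is proved in Section 3. We deduce Theorems \ref{thmval} and \ref{thmcong} in Section 4, and Theorem \ref{thmdigits} in Section 5.

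\section{Preliminaries}

Put $x_n:=n-\frac1{24}$ and $\mu_n:=C\sqrt{x_n}$. Let $A_k(n)$ be the Kloosterman sum in Rademacher's formula. We use only that it is real, that it depends only on $n$ modulo $k$, that $|A_k(n)|\leq k$, and that $A_1(n)=1$. Rademacher \cite{Ra} proved that
\[
p(n)=\frac{2\pi}{(24n-1)^{3/4}}\sum_{k\geq1}\frac{A_k(n)}{k}I_{3/2}\left(\frac{\mu_n}k\right).
\]
Bringmann's asymptotic expansion \cite{Br} gives
\[
\spt(n)=\frac\pi6(24n-1)^{1/4}\sum_{k\leq\sqrt n}\frac{A_k(n)}k\big(I_{1/2}-I_{3/2}\big)\left(\frac{\mu_n}k\right)+O(n^2).
\]
We have written the terms as Ahlgren and Andersen \cite{AA} do in their exact formula, and we have weakened the error term.

For $\nu\in\{\frac12,\frac32\}$ define the entire function
\[
F_\nu(z):=\sum_{j\geq0}\frac{(C^2z/4)^j}{j!\,\Gamma(j+\nu+1)}=\left(\frac{C\sqrt z}2\right)^{-\nu}I_\nu(C\sqrt z).
\]
Let $(F,\gamma)$ be $(F_{3/2},\frac52)$ if $f=p$, and $(F_{1/2},\frac12)$ if $f=\spt$. We have
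\begin{equation}\label{Fsize}
F_\nu(z)\ll e^{C\sqrt z}\quad(z\geq0),\qquad F_\nu(z)\asymp z^{-\frac\nu2-\frac14}e^{C\sqrt z}\quad(z\geq1).
\end{equation}
Since
\[
I_{1/2}(y)-I_{3/2}(y)=\sqrt{\frac2{\pi y}}\left(\frac{\sinh y}y-e^{-y}\right),
\]
the two formulas take the same shape. There is a constant $\kappa>0$, depending only on $f$, such that uniformly for $1\leq K\leq\sqrt n$ we have
\begin{equation}\label{expansion}
f(n)=\kappa\sum_{k\leq K}\frac{A_k(n)}{k^\gamma}F\left(\frac{x_n}{k^2}\right)+O\big(n^2e^{\mu_n/K}\big).
\end{equation}

The positive zeros of $J_{1/2}$ are the numbers $k\pi$, and the $k$th positive zero of $J_{3/2}$ lies between $k\pi$ and $(k+\frac12)\pi$. The product formula for Bessel functions \cite[\S15.41]{Wat} therefore gives
\begin{equation}\label{product}
F(z)=F(0)\prod_{k\geq1}\left(1+\frac z{z_k}\right),\qquad k^2\leq z_k\leq4k^2.
\end{equation}
In particular $F(x+1)-F(x)\geq F(x)/(x+z_1)$ for $x\geq 0$. With \eqref{Fsize} and the case $K=2$ of \eqref{expansion}, this shows that $f(n)$ is strictly increasing for large $n$.

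Now suppose that $X\leq x\leq2X$, and define
\begin{equation}\label{Edef}
E(u)=\sum_{j\geq0}e_ju^j:=\frac{F(x+Xu)}{F(x)}=\prod_{k\geq1}(1+t_ku),\qquad t_k:=\frac X{x+z_k}.
\end{equation}
Thus $e_j$ is the $j$th elementary symmetric function of the positive numbers $t_k$. We set $e_j:=0$ for $j<0$. We have $t_k\geq\frac16$ for $k\leq\sqrt X$, and
\[
\sum_{k\geq 1}t_k\leq\sum_{k\geq 1}\frac X{X+k^2}\leq2\sqrt X.
\]
It follows that
\begin{equation}\label{ebound}
0<e_j\leq\frac{(2\sqrt X)^j}{j!}\leq\left(\frac{2e\sqrt X}j\right)^j\qquad(j\geq1).
\end{equation}

The next proposition shows that multiplying $E$ by a polynomial of small degree cannot create a long string of very small coefficients. We write $[u^j]$ for the coefficient of $u^j$, and $|B|_2$ for the Euclidean norm of the coefficient vector of a polynomial $B$.

\begin{proposition}\label{toeplitz}
Let $a$ and $s$ be integers with $1\leq a\leq s\leq\frac14\sqrt X$. If $B\in\R[u]$ has degree less than $a$ and $|B|_2=1$, then
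\[
\max_{s\leq j<s+3a}\big|[u^j]\,B(u)E(u)\big|\geq\left(\frac{14\sqrt X}s\right)^{-4s}.
\]
\end{proposition}

\begin{proof}
Denote the maximum by $\xi$ and put $\sigma:=s+a$. Consider the matrix
\[
T:=(e_{\sigma+i-j})_{0\leq i,j<2a}.
\]
By the dual Jacobi--Trudi identity \cite[I.3]{Ma}, $\det T$ is the Schur function in $t_1,t_2,\dots$ of the partition with $\sigma$ parts equal to $2a$. This is a sum of monomials with nonnegative integer coefficients, and $(t_1\cdots t_\sigma)^{2a}$ occurs in it. Since $\sigma\leq2s\leq\sqrt X$, we obtain
\begin{equation}\label{detlower}
\det T\geq6^{-2a\sigma}\geq 6^{-4as}.
\end{equation}
The indices in $T$ are less than $4s$. By \eqref{ebound}, its entries are at most
\[
D:=\left(\frac{e\sqrt X}{2s}\right)^{4s},
\]
so its operator norm is at most $2aD$.

Identify $\R^{2a}$ with the polynomials of degree less than $2a$. Then $T$ sends $G$ to the vector with entries $[u^{\sigma+i}]\,GE$. For $0\leq l<a$, the entries of $T(u^lB)$ are coefficients of $BE$ with indices between $s+1$ and $s+3a-1$. Hence
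\[
|T(u^lB)|_2\leq\sqrt{2a}\,\xi .
\]

Let $\mathcal M$ denote the Mahler measure. It is multiplicative, and it satisfies
\[
|G(0)|\leq\mathcal M(G)\leq|G|_2\leq2^{\deg G}\mathcal M(G).
\]
So if $Q(0)=1$, then $|BQ|_2\geq\mathcal M(B)\geq2^{-a}$. This shows that $u^lB$ is at distance at least $2^{-a}$ from the span of the $u^iB$ with $i>l$. The parallelepiped spanned by $B,uB,\dots,u^{a-1}B$ therefore has volume at least $2^{-a^2}$.

Adjoin to these $a$ vectors an orthonormal basis of their orthogonal complement, apply $T$, and use Hadamard's inequality. This gives
\[
2^{-a^2}\det T\leq\big(\sqrt{2a}\,\xi\big)^a(2aD)^a.
\]
By \eqref{detlower} and the inequality $(2a)^{3/2}\leq4^s$, we conclude that $\xi\geq6^{-4s}8^{-s}D^{-1}$. Since $6\cdot8^{1/4}\cdot\frac e2<14$, the proposition follows.
\end{proof}

\section{The auxiliary polynomial and the proof of Theorem \ref{thmfrac}}

Call $n\in(X,2X]$ \emph{exceptional} if it satisfies \eqref{exceptional}. We fix the notation
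\[
L:=\log X,\qquad Y:=\varepsilon\sqrt X,\qquad\delta:=10^{-5}\varepsilon^2,\qquad\Omega:=e^{21\delta\sqrt X},
\]
\[
K:=\lceil8/\varepsilon\rceil,\qquad q:=K!,\qquad H:=\big\lceil X^{\frac12+\delta}\big\rceil,\qquad\rho:=\frac{qH}X,\qquad N:=\left\lceil\frac{13\sqrt X}L\right\rceil .
\]
In this section $X$ is sufficiently large. All estimates, including those written with $o(\cdot)$, are uniform in $\varepsilon$, $\alpha$ and $\beta$.

Since $\varepsilon\geq L^{-1/3}$ we have $\log q=o(L)$, and so
\begin{equation}\label{rho}
0.4L\leq\log(1/\rho)\leq0.5L.
\end{equation}
We also have $(\log L)/L=o(\varepsilon^2)$. The function $j\mapsto(R/j)^j$ is increasing for $j\leq R/e$. It follows that for $1\leq j\leq20\sqrt X/L$ we have
\begin{equation}\label{losses}
\left(\frac{14\sqrt X}j\right)^{4j}\leq e^{o(Y)}\qquad\text{and}\qquad X\left(\frac{4eH}j\right)^j\leq\Omega\leq e^{0.001Y}.
\end{equation}

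The main step is the following local statement.

\begin{proposition}\label{window}
If $n_0$ is exceptional, then fewer than $N$ of the integers $n_0+qy$ with $y\in\{0,1,\dots,H\}$ are exceptional.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thmfrac}]
In each class modulo $q$, cover the exceptional integers by progressions as in Proposition \ref{window}, always starting at the least one not yet covered. This uses at most $X/(qH)+1$ progressions in each class. So the number of exceptional integers is at most $N(X/H+q)$, which is at most $X^{1-\delta}$ for large $X$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{window}]
Let $\mathcal Y$ be the set of $y\in\{0,\dots,H\}$ for which $n_0+qy$ is exceptional, and suppose that $\#\mathcal Y\geq N$.

\medskip
\noindent\emph{Step 1: an entire function which is nearly integral on $\mathcal Y$.}
Put $x:=x_{n_0}$, so that $X\leq x\leq2X$, and define $E$ by \eqref{Edef}. Set
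\[
\Phi(u)=\sum_{j\geq0}\varphi_ju^j:=\frac1{F(x)}\sum_{k\leq K}\frac{A_k(n_0)}{k^\gamma}F\left(\frac{x+Xu}{k^2}\right).
\]
The term with $k=1$ is $E(u)$. For $k\geq2$, \eqref{product} gives
\[
F\left(\frac{x+Xu}{k^2}\right)=F\left(\frac x{k^2}\right)\prod_{i\geq1}\left(1+\frac{Xu}{x+k^2z_i}\right),
\]
and the coefficient of $u^j$ here lies between $0$ and $F(x/4)\,e_j$. By \eqref{Fsize} we have $F(x/4)/F(x)\ll e^{-C\sqrt X/2}$. Since $C>2.5$ and $K\leq L$, it follows that
\begin{equation}\label{perturb}
|\varphi_j-e_j|\leq e^{-\sqrt X}e_j\qquad(j\geq0).
\end{equation}

Define
\[
\tau:=\alpha\kappa F(x),\qquad\Psi(y):=\tau\,\Phi(\rho y/H)-\beta .
\]
We have $\alpha f(n_0)\geq1$, $\alpha\leq1$ and $C\sqrt2<3.7$. So \eqref{Fsize} and \eqref{expansion} give
\begin{equation}\label{tau}
\tfrac12\leq\tau\leq e^{4\sqrt X}.
\end{equation}
For $k\leq K$ we have $A_k(n_0+qy)=A_k(n_0)$. Also $x_{n_0+qy}=x+X\rho y/H$. Therefore \eqref{expansion} shows that for $y\in\mathcal Y$ we have
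\[
\alpha f(n_0+qy)-\beta-\Psi(y)\ll e^{-Y}X^2e^{3.7Y/8}.
\]
With \eqref{exceptional}, this gives integers $w_y$ such that
\begin{equation}\label{near}
|\Psi(y)-w_y|\leq e^{-Y/2}\qquad(y\in\mathcal Y).
\end{equation}

Let $\Psi_j$ be the sum of the terms of degree less than $j$ in the Taylor series of $\Psi$ at $0$. Suppose that $Y/(3L)\leq j\leq20\sqrt X/L$. Then $2e\sqrt X\rho/j\leq\frac12$. Using \eqref{ebound}, \eqref{perturb} and \eqref{losses}, we find for complex $y$ with $|y|\leq H$ that
\begin{equation}\label{tail}
|\Psi(y)-\Psi_j(y)|\leq2\tau\sum_{i\geq j}\left(\frac{2e\sqrt X\rho}j\right)^i\leq\tau\rho^je^{o(Y)}.
\end{equation}

\medskip
\noindent\emph{Step 2: the auxiliary polynomials.}
Define
\[
m:=\left\lceil\frac{\log\tau+Y/4}{\log(1/\rho)}\right\rceil,\qquad a:=\left\lfloor\frac Y{20L}\right\rfloor,\qquad s:=m+a.
\]
By \eqref{rho} and \eqref{tau} we have
\begin{equation}\label{sizes}
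\frac Y{3L}\leq m\leq\frac{11\sqrt X}L,\qquad s\leq\frac{12\sqrt X}L,\qquad\frac sa\leq\frac{252}\varepsilon,
\end{equation}
and
\begin{equation}\label{balance}
\rho\,e^{-Y/4}\leq\tau\rho^m\leq e^{-Y/4},\qquad\rho^{4a}\geq e^{-Y/10}.
\end{equation}
Moreover $N-a\geq12.9\sqrt X/L$, so $\tau\rho^{N-a}\leq e^{-\sqrt X}$. Thus \eqref{tail} gives, for $|y|\leq H$,
\begin{equation}\label{tails}
|\Psi(y)-\Psi_m(y)|\leq e^{-Y/5},\qquad|\Psi(y)-\Psi_{N-a}(y)|\leq e^{-Y/2}.
\end{equation}

Put $Q:=\lceil\Omega\rceil$ and $W:=\lceil Q^{s/a}\rceil$. By \eqref{sizes},
\[
\log W\leq\frac{252}\varepsilon\cdot22\delta\sqrt X+1\leq0.06Y.
\]
Given $(b_i)\in\Z^a$, write
\[
B(y)=\sum_{0\leq i<a}b_i\binom yi,\qquad B(y)\Psi_m(y)=\sum_{0\leq j<s}c_j\binom yj.
\]
The real numbers $c_j$ depend linearly on $(b_i)$. Since $(W+1)^a>Q^s$, the box principle provides a nonzero vector $(b_i)$ with $|b_i|\leq W$ for all $i$ and $\|c_j\|\leq1/Q$ for all $j$. Fix such a vector. Let $A(y)$ be the polynomial obtained from $\sum_j c_j\binom yj$ by replacing each $c_j$ with a nearest integer. Then $A$ and $B$ are integer-valued, $\deg A<s$, $\deg B<a$, and $B\neq0$.

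For integers $0\leq y\leq H$ and $0\leq j<s$ we have $0\leq\binom yj\leq(eH/s)^s\leq\Omega/X$ by \eqref{losses}. At these integers, therefore,
\[
|B(y)\Psi_m(y)-A(y)|\leq\frac sX\leq\frac14,\qquad|B(y)|\leq W\Omega\leq e^{0.07Y}.
\]
For $y\in\mathcal Y$ we now obtain from \eqref{near} and \eqref{tails} that
\[
|B(y)w_y-A(y)|\leq\frac14+e^{0.07Y}\big(e^{-Y/2}+e^{-Y/5}\big)<1.
\]
The left side is an integer, so
\begin{equation}\label{exact}
B(y)w_y=A(y)\qquad(y\in\mathcal Y).
\end{equation}

\medskip
\noindent\emph{Step 3: extrapolation.}
Integrality is no longer needed. We multiply $A$ and $B$ by the same positive number so that the polynomial $\widetilde B(u):=B(Hu/\rho)$ has $|\widetilde B|_2=1$. Then \eqref{exact} still holds, and $|B(y)|\leq a$ for all complex $y$ with $|y|\leq H$. Put
\[
G:=B\Psi-A,\qquad G_0:=B\Psi_{N-a}-A.
\]
By \eqref{near} and \eqref{exact} we have $|G|\leq ae^{-Y/2}$ on $\mathcal Y$. By \eqref{tails} we have $|G-G_0|\leq ae^{-Y/2}$ on the disc $|y|\leq H$.

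The polynomial $G_0$ has degree less than $N$. Choose elements $y_1<\dots<y_N$ of $\mathcal Y$. They are distinct integers, so
\[
\prod_{j\neq i}|y_i-y_j|\geq(i-1)!\,(N-i)!.
\]
Lagrange interpolation gives, for $|y|\leq H$,
\[
|G_0(y)|\leq2ae^{-Y/2}\sum_{i=1}^N\frac{(2H)^{N-1}}{(i-1)!\,(N-i)!}=2ae^{-Y/2}\,\frac{(4H)^{N-1}}{(N-1)!}.
\]
By \eqref{losses} it follows that $|G(y)|\leq\Omega e^{-Y/2}$ for $|y|\leq H$.

We pass to the variable $u=\rho y/H$, in which this disc is $|u|\leq\rho$. The polynomials $A$ and $\beta B$ have degree less than $s$. So for $j\geq s$ the coefficient of $u^j$ in $G$ is $\tau\,[u^j]\,\widetilde B\Phi$. Suppose that $s\leq j<s+3a=m+4a$. Cauchy's inequality, \eqref{balance} and \eqref{losses} give
\[
\big|[u^j]\,\widetilde B\Phi\big|\leq\frac{\Omega e^{-Y/2}}{\tau\rho^{m+4a}}\leq\rho^{-1}e^{(0.001-0.5+0.25+0.1)Y}\leq e^{-Y/8}.
\]
For the same $j$ we have $j<4s$, so \eqref{perturb}, \eqref{ebound} and \eqref{losses} give
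\[
\big|[u^j]\,\widetilde B\,(\Phi-E)\big|\leq ae^{-\sqrt X}\max_{i<4s}e_i\leq e^{-\sqrt X+o(Y)}\leq e^{-Y/8}.
\]
Hence
\[
\max_{s\leq j<s+3a}\big|[u^j]\,\widetilde BE\big|\leq2e^{-Y/8}.
\]
On the other hand, Proposition \ref{toeplitz} and \eqref{losses} show that this maximum is at least $e^{-o(Y)}$. This is a contradiction for large $X$.
\end{proof}

\begin{remark}
The lower limit on the modulus arises in Step 2. There we impose about $\sqrt X/\log X$ conditions on the $a$ coefficients of $B$, and the height of $B$ must remain well below $e^Y$. Reaching moduli of size $\exp(X^{\theta})$ with $\theta<\frac12$ would require a new idea.
\end{remark}

\section{Proofs of Theorems \ref{thmval} and \ref{thmcong}}

\begin{proof}[Proof of Theorem \ref{thmcong}]
Apply Theorem \ref{thmfrac} with $\alpha=1/M$ and $\beta=r/M$. This bounds the number of $n\in(X,2X]$ with $f(n)\geq M$ and $f(n)\equiv r\pmod M$. Since $f$ is positive and strictly increasing on $(X,2X]$, at most one further $n$ has $f(n)<M$ and $f(n)\equiv r\pmod M$.
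\end{proof}

\begin{proof}[Proof of Theorem \ref{thmval}]
By a dyadic decomposition it is enough to consider $n\in(X,2X]$, where $X$ is a large integer. Let $\varepsilon$ be as in Theorem \ref{thmcong}. For a prime $\ell$, let $M$ be the least power of $\ell$ which is at least $e^{\varepsilon\sqrt X}$. Theorem \ref{thmcong} with $r=0$ shows that
\begin{equation}\label{oneprime}
\ell^{v_\ell(f(n))}<e^{\varepsilon\sqrt X}
\end{equation}
for all but at most $2X^{1-10^{-5}\varepsilon^2}$ of these $n$.

For $(i)$, take $\varepsilon=(\log X)^{-1/3}$ and sum over the primes $\ell\leq\exp\big((\log2X)^{1/4}\big)$. The number of $n$ for which \eqref{oneprime} fails for some such $\ell$ is at most
\[
2X\exp\big((\log2X)^{1/4}-10^{-5}(\log X)^{1/3}\big)=o(X).
\]
Since $\sqrt X/(\log X)^{1/3}\leq\sqrt n/(\log n)^{1/3}$, the assertion follows.

For $(ii)$, we may suppose that $\varepsilon\leq1$. By \eqref{growth} we have $e^{\varepsilon\sqrt X}\leq f(n)^\varepsilon$. Take $\delta=\frac12\cdot10^{-5}\varepsilon^2$ and sum over the primes $\ell\leq(2X)^\delta$. Then \eqref{oneprime} holds for all of these primes, apart from $O(X^{1-\delta})$ values of $n$.
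\end{proof}

\section{Proof of Theorem \ref{thmdigits}}

\begin{proof}
Again it is enough to consider $n\in(X,2X]$ with $X$ a large integer. Put
\[
\varepsilon_1:=\min\left(1,\tfrac14\varepsilon\log b\right),\qquad J:=\left\lceil\frac{\varepsilon_1\sqrt X}{\log b}\right\rceil,
\]
so that $3J\leq\varepsilon\sqrt X$ and $b^{-J}\leq e^{-\varepsilon_1\sqrt X}$.

Suppose that the expansion of $f(n)$ has a run of at least $\varepsilon\sqrt n$ copies of the digit $d$. Let this run occupy the places $b^i$ with $j_1\leq i<j_2$. Then $j_2-j_1\geq3J$, so there is a multiple $j$ of $J$ with $j_1+J\leq j<j_2$.

Set $\alpha:=b^{-j}$. We have $\alpha\leq e^{-\varepsilon_1\sqrt X}$ and $\alpha f(n)\geq1$. The first $J$ digits of $\alpha f(n)$ after the point all equal $d$, so
\[
\left\|\alpha f(n)-\frac d{b-1}\right\|\leq b^{-J}\leq e^{-\varepsilon_1\sqrt X}.
\]
By \eqref{growth} there are $O_{b,\varepsilon}(1)$ possibilities for the pair $(j,d)$. For each of them, Theorem \ref{thmfrac} allows at most $X^{1-10^{-5}\varepsilon_1^2}$ values of $n$. The theorem follows with $\delta=10^{-5}\varepsilon_1^2$.
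\end{proof}

\end{document}
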